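\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}_{\mathrm{MC}}}

\title{Testing Bipartiteness in Logarithmic Rounds:\\ A Short Proof via Cauchy Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

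\begin{document}
\maketitle

\begin{abstract}
Fei and Rubinfeld (\textit{arXiv, 2026}) proved that the bipartiteness tester of
Goldreich and Ron (\textit{Combinatorica, 1999}) needs only
$O(\eps^{-8}\sqrt n)$ random walks of length $O(\eps^{-8}\log n)$. In this work,
we give a short, self-contained proof of their theorem. It also improves the
bounds to $O(\eps^{-1}\sqrt n)$ walks of length $O(\eps^{-2}\log n)$.

The proof applies the signed random walk to a vector of independent Cauchy
variables and follows the decrease of its $L^1$ norm. It uses no semidefinite
programming, entropy, spectral estimate or graph decomposition.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A property tester reads a small part of its input and has to tell inputs with a
given property from inputs that are far from having it. This paper concerns the
property of bipartiteness, in the following model.

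\begin{definition}
In the \emph{adjacency-list model}, a query to a graph $G=([n],E)$ asks for the
degree of a vertex or for its $i$th neighbor. The graph is \emph{$\eps$-far from
bipartite} if it cannot be made bipartite by deleting fewer than $\eps|E|$
edges. An \emph{$\eps$-tester} for bipartiteness accepts bipartite graphs and
rejects $\eps$-far graphs, in each case with probability at least $2/3$.
\end{definition}

The tester of Goldreich and Ron~\cite{GR99} runs many random walks from a common
starting vertex and looks for an even walk and an odd walk with the same
endpoint. They showed that $\widetilde O(\sqrt n)$ walks of polylogarithmic
length are enough in bounded-degree graphs, and Kaufman, Krivelevich and
Ron~\cite{KKR04} treated general graphs. Recently, Fei and
Rubinfeld~\cite{FR26} reduced these bounds to $O(\eps^{-8}\sqrt n)$ walks of
length $O(\eps^{-8}\log n)$. We give a simpler proof of their result, with a
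better dependence on $\eps$.

\begin{theorem}[Informal]\label{thm:query}
For every $\eps\in(0,1)$, bipartiteness of simple $n$-vertex graphs without
isolated vertices has an $\eps$-tester in the adjacency-list model that runs
$O(\eps^{-1}\sqrt n)$ random walks of length $O(\eps^{-2}\log n)$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It allows parallel edges and
isolated vertices, and it contains the main theorem of~\cite{FR26} with the
original constants.

\subsection{Discussion: Max-Cut Value}

\begin{definition}
The \emph{Max-Cut value} $\val(G)$ is the largest fraction of the edges of $G$
that can be cut by splitting the vertices into two sides.
\end{definition}

Thus $G$ is $\eps$-far from bipartite exactly when $\val(G)\le1-\eps$. The
difficulty in analyzing the tester is to deduce from this global condition that,
for many starting vertices, the endpoint distributions of even and odd walks
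overlap. The birthday paradox then finishes the job.

Fei and Rubinfeld make this deduction through the semidefinite relaxation of
Max-Cut. They build a feasible solution from the square roots of the even and
odd endpoint densities. To estimate its value, they first remove the parities,
using a comparison of binomial distributions and inequalities between Hellinger
and $L^1$ distances, and then prove an entropy dissipation inequality. Finally,
they invoke the rounding theorem of Goemans and Williamson~\cite{GW95}.

We replace these steps by two observations about the matrix $S=\frac12(I-P)$,
where $P$ is the transition matrix of the simple random walk. Vertices are
weighted by their degrees throughout.
\begin{enumerate}[label=(\arabic*)]
\item Any real function $f$ on the vertices has the same sign at both ends of at
least an $\eps$ fraction of the edges, and each such edge causes cancellation in
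$Sf$. So if $|f|\ge\theta$ outside a small set, applying $S$ lowers the average
of $|f|$ by $\Omega(\eps\theta)$.
\item Let $f$ have independent Cauchy values. The average of $|f|$ is then
typically $O(\log n)$. If the even and odd walks from $v$ overlap little, then
$S^rf(v)$ is again a Cauchy variable of constant scale, so its absolute value is
below $\theta$ only with probability $O(\theta)$.
\end{enumerate}
Take $\theta$ to be a small multiple of $\eps$. As long as almost all vertices
have little overlap, each application of $S$ takes $\Omega(\eps^2)$ away from a
nonnegative quantity that started at $O(\log n)$. This can last for only
$O(\eps^{-2}\log n)$ steps.

\begin{remark}
The Cauchy variables appear only in the analysis. Gaussian variables would not
serve the same purpose: the scale of $S^rf(v)$ would be the $\ell_2$ norm of a
row of $S^r$, which can be as small as $n^{-1/2}$ even in a bipartite graph.
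\end{remark}

\subsection{Discussion: Multi-Pass Streaming}

A multi-pass streaming algorithm reads the edge list several times, in an order
it does not control, using little memory. As observed in~\cite{FR26}, the length
of the walks in the tester determines the number of passes needed to simulate
it. Our bounds give the following version of their corollary.

\begin{theorem}\label{thm:stream}
For every $\eps\in(0,1)$, a randomized streaming algorithm can distinguish
$\val(G)=1$ from $\val(G)\le1-\eps$ with probability at least $2/3$, on graphs
with $n$ vertices and $\mathrm{poly}(n)$ edges, using $O(\eps^{-2}\log n)$
passes and $O(\eps^{-1}\sqrt n\log n)$ bits of memory.
\end{theorem}

\subsection{Related Work and Open Problems}

The closest work is~\cite{FR26}. From it we keep the matrix $S$, the use of an
$\ell_1$ distance between even and odd walks, the monotonicity of that distance,
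and the reduction to the birthday paradox. The idea of telescoping a potential
of size $O(\log n)$ along the walk is also there, with relative entropy as the
potential.

Yoshida~\cite{Yos26a} gives a tolerant tester for bipartiteness and Unique
Games, based on walks of geometrically distributed length. His soundness
analysis already obtains constant overlap at mean length
$O(\eps^{-2}\log^2(2/\eps)\log n)$. It peels off nearly consistent pieces,
proves a Cheeger-type contraction for the chain induced on the remaining
vertices, and returns to the original walk through Kac's formula. His tester for
$\mathsf{2SAT}$~\cite{Yos26b} uses entropy and Gaussian rounding at the
corresponding step, and~\cite{Yos26c} gives sublinear testers for all
bounded-width CSPs. These papers solve more general problems, which we do not
address.

Our tools have been used in other settings. Reading an $\ell_1$ norm off a
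Cauchy projection is the idea behind Indyk's sketch~\cite{Ind06}, and truncating
Cauchy variables to get a logarithmic mean is standard in that literature; see,
for example,~\cite{SW11}. Signs of Cauchy projections, an analogue of the
hyperplane rounding of~\cite{GW95}, were studied by Li, Samorodnitsky and
Hopcroft~\cite{LSH13}. Trevisan~\cite{Tre12} and Kale and Seshadhri~\cite{KS11}
find large cuts by recursively thresholding eigenvectors and signed random
walks, respectively. What is new here, as far as we know, is to start the signed
walk from a Cauchy vector and use its $L^1$ norm as the potential.

For constant $\eps$, the tester makes $O(\sqrt n\log n)$ queries, against a
lower bound of $\Omega(\sqrt n)$~\cite{GR02}. Our proof does not close this gap,
which was already noted in~\cite{FR26}.

\begin{problem}
Can bipartiteness of all bounded-degree graphs be tested with $O_\eps(\sqrt n)$
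queries?
\end{problem}

\section{Preliminaries}

Section~\ref{sec:cauchy} collects the facts we need about Cauchy variables.
Section~\ref{sec:alg} describes the tester, states the main theorem, and derives
Theorems~\ref{thm:query} and~\ref{thm:stream} from it. Section~\ref{sec:walks}
introduces the signed walk.

\paragraph{Notation.}
The graph $G=([n],E)$ has $n\ge2$ vertices, at least one edge, and no
self-loops. Parallel edges are allowed and are counted with multiplicity. Let
$V$ be the set of non-isolated vertices. The tester never leaves $V$, and all
our matrices and functions are indexed by $V$. Let $\mu$ be the distribution on
$V$ given by $\mu(v)=\deg(v)/(2|E|)$. A step of the \emph{simple random walk}
crosses a uniformly random edge at the current vertex; its transition matrix
is~$P$.

\subsection{The Cauchy Distribution}\label{sec:cauchy}

A \emph{standard Cauchy variable} has density $1/(\pi(1+z^2))$ on $\bR$ and
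characteristic function $\xi\mapsto e^{-|\xi|}$.

\begin{proposition}\label{prop:cauchy}
Let $Z,Z_1,\dots,Z_d$ be independent standard Cauchy variables.
\begin{enumerate}[label=(\arabic*)]
\item For real $a_1,\dots,a_d$, the sum $\sum_ia_iZ_i$ has the same distribution
as $\bigl(\sum_i|a_i|\bigr)Z$.
\item For every $x>0$,
\[
\bP\bigl[|Z|<x\bigr]\le\frac{2x}{\pi},\qquad
\bP\bigl[|Z|>x\bigr]\le\frac{2}{\pi x},\qquad
\bE\bigl[|Z|\cdot\mathbf 1_{|Z|\le x}\bigr]=\frac{\ln(1+x^2)}{\pi}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both variables in (1) have characteristic function $\exp(-|\xi|\sum_i|a_i|)$.
The inequalities in (2) hold because the density is at most $1/\pi$ and at most
$1/(\pi z^2)$. The expectation is $\frac1\pi\int_0^x\frac{2z}{1+z^2}\,dz$.
\end{proof}

\subsection{The Goldreich--Ron Algorithm}\label{sec:alg}

The tester consists of independent repetitions of Algorithm~\ref{alg:trial}.

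\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{Trial}(G,m,k)$}\label{alg:trial}
Draw a starting vertex $v\sim\mu$\;
\For{$i=1,\dots,k$, independently}{
  Draw $\ell_i\sim\mathrm{Bin}(m,\frac12)$\;
  Take $\ell_i$ steps of the simple random walk from $v$, and call the endpoint $u_i$\;
}
Reject if $u_i=u_j$ and $\ell_i\not\equiv\ell_j\pmod2$ for some $i,j$; otherwise accept\;
\end{algorithm}

In these terms, the algorithm $\textsc{BipTest}(G,m,\eta)$ of~\cite{FR26} runs
$\lceil4/\eta\rceil$ independent trials with
$k=\lceil10^3\eta^{-1}\sqrt n\rceil$ and rejects if any of them does. A trial
never rejects a bipartite graph, since in such a graph all walks between two
given vertices have the same parity.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\eps\in(0,1)$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose $\val(G)\le1-\eps$. For all integers $m\ge128\eps^{-2}\log_2n$ and
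$k\ge6\sqrt n$, the algorithm $\textsc{Trial}(G,m,k)$ rejects with probability
at least $\eps/20$.
\item \textup{(\cite[Theorem 2.5]{FR26})} Put
$t=\lceil200\eps^{-8}\log_2n\rceil$ and $\eps'=\eps^4/9$. If the rejection
probability of $\textsc{BipTest}(G,4t,\eps')$ is at most $2/3$, then
$\val(G)\ge1-\eps$.
\end{enumerate}
\end{theorem}

The two theorems of the introduction follow by the simulations used
in~\cite{FR26}.

\begin{proof}[Proof of Theorems~\ref{thm:query} and~\ref{thm:stream}]
Run $s=\lceil36/\eps\rceil$ trials with $m=\lceil128\eps^{-2}\log_2n\rceil$ and
$k=\lceil6\sqrt n\rceil$. If $G$ is $\eps$-far from bipartite, they all accept
with probability at most $e^{-36/20}<1/6$.

In the streaming model, two passes suffice to count the edges and pick $s$
independent uniform edges. A random endpoint of each is a sample from $\mu$. We
then advance all $sk$ walks together for $m$ rounds, each walk moving with
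probability $1/2$ in each round. A round takes one pass to compute the degrees
of the current vertices and one to fetch the chosen neighbors. Each walk needs
$O(\log n)$ bits for its position, parity and counters.

In the adjacency-list model, a step of a walk costs two queries. For the
starting vertices we use the sampler of Eden and Rosenbaum~\cite{ER18}. In a
simple graph without isolated vertices, it returns an edge within total
variation distance $\delta$ of uniform after $O_\delta(\sqrt n)$ queries. With
$\delta=1/(6s)$, far graphs are rejected with probability at least
$5/6-1/6=2/3$, and bipartite graphs are still never rejected.
\end{proof}

\subsection{Signed Random Walks}\label{sec:walks}

For $f:V\to\bR$, write $\|f\|_1=\bE_{v\sim\mu}|f(v)|$, and write
$\mu(|f|<\theta)$ for the measure of $\{v:|f(v)|<\theta\}$.

\begin{definition}
Let $S=\frac12(I-P)$. The \emph{bias} of a vertex $v\in V$ at time $r\ge0$ is
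\[
b_r(v)=\sum_{u\in V}|S^r(v,u)|.
\]
\end{definition}

The absolute values in each row of $S$ sum to $1$, so the bias is nonincreasing
in time:
\begin{equation}\label{eq:monotone}
b_{r+1}(v)\le\sum_{w\in V}|S^r(v,w)|\sum_{u\in V}|S(w,u)|=b_r(v).
\end{equation}

\section{Proof of Main Result}

Section~\ref{sec:birthday} shows that a trial started at a vertex of small bias
rejects with constant probability. Sections~\ref{sec:cancel}
and~\ref{sec:start} show that a graph far from bipartite has many such vertices.
Section~\ref{sec:conclude} combines the two facts.

\subsection{Birthday Paradox}\label{sec:birthday}

\begin{lemma}\label{lem:collision}
Suppose $b_m(v)\le1/2$ and $k\ge6\sqrt n$. Given that its starting vertex is
$v$, the algorithm $\textsc{Trial}(G,m,k)$ rejects with probability at
least $1/5$.
\end{lemma}

\begin{proof}
Let $p_0(u)$ and $p_1(u)$ be the probabilities that one walk of the trial ends
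at $u$ and has even or odd length, respectively. By the binomial theorem,
\[
p_0(u)-p_1(u)=\sum_{\ell=0}^m2^{-m}\binom m\ell(-1)^\ell P^\ell(v,u)=S^m(v,u).
\]
Hence $q=2\min\{p_0,p_1\}=p_0+p_1-|p_0-p_1|$ has total mass
$\alpha=1-b_m(v)\ge1/2$. We may therefore generate the endpoint and parity of
each walk as follows. With probability $\alpha$ the walk is \emph{fair}: its
endpoint is drawn from $q/\alpha$, and its parity is an independent fair coin.
Otherwise, the pair $(u,c)$ of endpoint and parity is drawn with probability
proportional to $p_c(u)-q(u)/2$.

Since $\alpha\ge1/2$, with probability at least $1/2$ the number $j$ of fair
walks is at least $k/2\ge3\sqrt n$. In that case, by the classical birthday
bound (Lemma~\ref{lem:birthday}), two fair walks share an endpoint with
probability at least $1-e^{-j(j-1)/(2n)}\ge1-e^{-3}$. Choose such a pair before
looking at the parity coins. Its parities differ with probability $1/2$, so the
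trial rejects with probability at least $(1-e^{-3})/4>1/5$.
\end{proof}

\subsection{Cancellation on Uncut Edges}\label{sec:cancel}

The assumption on the Max-Cut value enters only through the next lemma.

\begin{lemma}\label{lem:cancel}
Suppose $\val(G)\le1-\eps$. For every $f:V\to\bR$ and every $\theta>0$,
\[
\|f\|_1-\|Sf\|_1\ \ge\ \theta\bigl(\eps-2\mu(|f|<\theta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $(u,v)$ be a uniformly random edge with a uniformly random orientation. Both
$u$ and $v$ have distribution $\mu$, and
$Sf(u)=\frac12\bE[f(u)-f(v)\mid u]$. By the triangle inequality,
\[
\|f\|_1-\|Sf\|_1\ \ge\ \bE\left[\frac{|f(u)|+|f(v)|-|f(u)-f(v)|}{2}\right].
\]
The expression in brackets is always nonnegative. It equals
$\min\{|f(u)|,|f(v)|\}$ when $u$ and $v$ lie on the same side of the cut
$(\{f\ge0\},\{f<0\})$, which happens with probability at least $\eps$. This
minimum is below $\theta$ with probability at most $2\mu(|f|<\theta)$. So the
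expression is at least $\theta$ with probability at least
$\eps-2\mu(|f|<\theta)$.
\end{proof}

\subsection{Starting from a Cauchy Vector}\label{sec:start}

We now apply Lemma~\ref{lem:cancel} along the sequence $f,Sf,S^2f,\dots$ for a
random function $f$.

\begin{lemma}\label{lem:many}
Suppose $\val(G)\le1-\eps$ and $m\ge128\eps^{-2}\log_2n$. Then the set
$B=\{v\in V:b_m(v)\le1/2\}$ satisfies $\mu(B)\ge\eps/4$.
\end{lemma}

\begin{proof}
Put $\theta=\eps/16$. For any $f:V\to\bR$, summing Lemma~\ref{lem:cancel} over
the functions $f,Sf,\dots,S^{m-1}f$ and dropping the nonnegative term
$\|S^mf\|_1$ gives
\begin{equation}\label{eq:telescope}
\|f\|_1\ \ge\ \theta\sum_{r=0}^{m-1}\bigl(\eps-2\mu(|S^rf|<\theta)\bigr).
\end{equation}
Let the values of $f$ be independent copies of a standard Cauchy variable $Z$.
Since $|Z|$ has infinite mean, we condition on the event $\cT$ that
$|f(v)|\le2n$ for all $v$. By Proposition~\ref{prop:cauchy}(2) and a union
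bound, $\bP[\cT]\ge1-1/\pi\ge2/\pi$. Conditioning on $\cT$ thus multiplies the
expectation of a nonnegative variable by at most $\pi/2$.

For the left side of~\eqref{eq:telescope}, Proposition~\ref{prop:cauchy}(2) and
$n\ge2$ give
\[
\bE\bigl[\|f\|_1\bigm|\cT\bigr]
\le\frac\pi2\,\bE\bigl[|Z|\cdot\mathbf 1_{|Z|\le2n}\bigr]
=\frac12\ln(1+4n^2)\le\ln(3n)\le2\log_2n.
\]
For the right side, fix $v\in V\setminus B$ and $r<m$. Before conditioning,
$S^rf(v)=\sum_uS^r(v,u)f(u)$ is distributed as $b_r(v)Z$, by
Proposition~\ref{prop:cauchy}(1). Moreover, $b_r(v)\ge b_m(v)>1/2$
by~\eqref{eq:monotone}. Therefore
\[
\bP\bigl[|S^rf(v)|<\theta\bigm|\cT\bigr]
\le\frac\pi2\,\bP\bigl[|Z|<2\theta\bigr]\le2\theta,
\]
and so $\bE[\mu(|S^rf|<\theta)\mid\cT]\le\mu(B)+2\theta$. Taking the expectation
of~\eqref{eq:telescope} given $\cT$ and dividing by $m\theta$, we get
\[
\eps-2\mu(B)-4\theta\ \le\ \frac{2\log_2n}{m\theta}\ \le\ \frac\eps4.
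\]
As $4\theta=\eps/4$, this says that $\mu(B)\ge\eps/4$.
\end{proof}

\subsection{Concluding the Proof}\label{sec:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Lemma~\ref{lem:many}, the starting vertex $v$ satisfies $b_m(v)\le1/2$
with probability at least $\eps/4$. By Lemma~\ref{lem:collision}, the trial then
rejects with probability at least $1/5$.

(2) Suppose $\val(G)<1-\eps$. The trials of $\textsc{BipTest}(G,4t,\eps')$ have
$m=4t\ge128\eps^{-2}\log_2n$ and $k\ge6\sqrt n$, and there are
$\lceil36\eps^{-4}\rceil\ge36/\eps$ of them. By (1), they all accept with
probability at most $(1-\eps/20)^{36/\eps}\le e^{-9/5}<1/3$. Hence the rejection
probability exceeds $2/3$.
\end{proof}

\appendix
\section{A Basic Lemma}

For completeness, we recall why the usual birthday bound holds for non-uniform
distributions.

\begin{lemma}[Birthday bound]\label{lem:birthday}
The probability that $j$ independent samples from a distribution on $[n]$ are
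all distinct is at most $e^{-j(j-1)/(2n)}$.
\end{lemma}

\begin{proof}
For $j>n$ the probability is zero. For $j\le n$ it equals $j!\,e_j(x)$, where
$x=(x_1,\dots,x_n)$ is the distribution and $e_j$ is the $j$th elementary
symmetric polynomial. Maclaurin's inequality~\cite[Theorem 52]{HLP52} states
that $e_j(x)\le\binom nj\bigl(\frac1n\sum_ix_i\bigr)^j$ for nonnegative $x$.
Hence the probability is at most
\[
j!\binom njn^{-j}=\prod_{i=0}^{j-1}\Bigl(1-\frac in\Bigr)\le e^{-j(j-1)/(2n)}.
\qedhere
\]
\end{proof}

\end{document}
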